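\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}

\title{The Sharp Asymptotic Constant for Outer Bi-Lipschitz Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahabadi, Makarychev, Makarychev, and Razenshteyn proved that every map with distortion $D$ from a subset of $\R^n$ to $\R^m$ extends to a map from $\R^n$ to $\R^{n+m}$ with distortion at most $3D$. We show that, for large $D$, the optimal factor in an extension to a larger Euclidean space is $\pi/2$.
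\begin{itemize}
\item We construct an extension with distortion $(\pi/2+\eps)D+O_\eps(1)$ that uses $O_\eps(n)$ additional coordinates. In particular, distortion $\frac{\pi}{2}D+O(D/\log^2 D)$ is always achievable.
\item We show that, for every $D>1$, some map defined on three points has no extension with distortion less than $\frac{\pi}{2}D-\frac1D$, no matter how many coordinates are added.
\item For every $D$, we obtain distortion less than $2D$ without leaving $\R^{n+m}$.
\end{itemize}
The main tool is a $\pi/2$-Lipschitz map from Euclidean space to the boundary of a convex set in the upper half-space model of hyperbolic space.
\end{abstract}

\section{Introduction}
In this paper, we study how much the distortion of a map between Euclidean spaces must grow when the map is extended to the whole space. Recall that a map $f$ has \emph{distortion} at most $D$ if there is $\lambda>0$ such that
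$\lambda\|x-x'\|\le \|f(x)-f(x')\|\le \lambda D\|x-x'\|$ for all $x,x'$ in its domain. If we only care about the upper bound, nothing is lost: by the Kirszbraun theorem~\cite{K34}, a Lipschitz map from a subset of $\R^n$ to $\R^m$ extends to $\R^n$ with the same Lipschitz constant. The lower bound is harder to keep. A map that changes the order of three points on a line does not even have a continuous injective extension from $\R$ to $\R$.

\paragraph{Outer bi-Lipschitz extension.}
Mahabadi, Makarychev, Makarychev, and Razenshteyn~\cite{MMMR18} got around such obstructions by letting the extension use new coordinates.

\begin{definition}[Outer extension~\cite{MMMR18}]
Let $X\subset\R^n$ and $f:X\to\R^m$. A map $F:\R^n\to\R^{m'}=\R^m\oplus\R^{m'-m}$ is an outer extension of $f$ if $F(a)=f(a)\oplus 0$ for every $a\in X$.
\end{definition}

\begin{theorem}[\cite{MMMR18}]\label{thm:old}
If $X\subset \R^n$ and $f:X\to\R^m$ has distortion at most $D$, then $f$ has an outer extension $F:\R^n\to\R^{n+m}$ with distortion at most $3D$.
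\end{theorem}

They used this theorem to construct prioritized dimension reductions. They also observed that some loss is necessary and that the factor $3$ might not be the best possible. This leads to the following question.
\begin{quote}
By what factor must the distortion grow in an outer bi-Lipschitz extension?
\end{quote}
Let $K(D)$ be the infimum of the numbers $K$ with the following property: for all $n$ and $m$, every map with distortion at most $D$ from a subset of $\R^n$ to $\R^m$ has an outer extension, into some $\R^{m'}$, with distortion at most $K$. Theorem~\ref{thm:old} gives $D\le K(D)\le 3D$. We prove that $K(D)/D\to\pi/2$ as $D\to\infty$.

\subsection{Results}
\paragraph{The asymptotically optimal factor.} Our main result is the following extension theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $\eps\in(0,1)$. Let $X\subset\R^n$ and let $f:X\to\R^m$ be a map with distortion at most $D$. Then $f$ has an outer extension $F:\R^n\to\R^{m'}$ with distortion at most
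\[
\Bigl(\frac{\pi}{2}+\eps\Bigr)D+e^{C/\sqrt{\eps}}
\qquad\text{and}\qquad m'\le m+\frac{Cn}{\eps^{5/2}}.
\]
\end{theorem}

The factor $\pi/2$ cannot be decreased, even when $n=m=1$ and $m'$ is unrestricted.

\begin{theorem}\label{thm:lower}
For every $D>1$, there are a three-point set $X\subset\R$ and a map $f:X\to\R$ with distortion $D$ such that every outer extension of $f$ to $\R$ has distortion at least
\[
\sqrt{1+\frac{\pi^2}{\ln^2\frac{D+1}{D-1}}}\;\ge\;\frac{\pi}{2}D-\frac1D .
\]
\end{theorem}

\paragraph{A bound for all $D$.} Theorem~\ref{thm:main} is useful only when $D$ is large, and it adds more than $n$ coordinates. The next result improves Theorem~\ref{thm:old} for every $D$, with the same target space.

\begin{theorem}\label{thm:two}
If $X\subset\R^n$ and $f:X\to\R^m$ has distortion at most $D$, then $f$ has an outer extension $F:\R^n\to\R^{n+m}$ with distortion at most $\sqrt{4D^2-1}<2D$.
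\end{theorem}

For large $D$, we may apply Theorem~\ref{thm:main} with $\eps=(2C/\ln D)^2$, which makes the additive term equal to $\sqrt D$. Using Theorem~\ref{thm:two} for the remaining values of $D$, we get the asymptotics of $K(D)$.

\begin{corollary}\label{cor:K}
For $D\ge2$,
\[
\frac{\pi}{2}D-\frac1D\;\le\; K(D)\;\le\;\frac{\pi}{2}D+O\Bigl(\frac{D}{\log^2D}\Bigr).
\]
\end{corollary}

We do not determine $K(D)$ exactly, and we do not know whether the error term in the upper bound is necessary. Theorem~\ref{thm:two} and Corollary~\ref{cor:K} show only that $\pi/2\le\sup_{D\geq 1}K(D)/D<2$.

\begin{openproblem}
Is $K(D)\le\frac{\pi}{2}D$ for every $D\geq 1$? Can distortion $(\frac{\pi}{2}+o(1))D$ be achieved with $m'=n+m$?
\end{openproblem}

\paragraph{Prior Work on Outer bi-Lipschitz Extensions.}
Before~\cite{MMMR18}, Alestalo and V\"ais\"al\"a~\cite[Theorem 5.5]{AV97} obtained an outer extension with distortion $\sqrt7D^2$, and Makarychev and Makarychev~\cite{MM16} studied a related notion of external extension. We are not aware of a published improvement of the factor $3$.

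The proof of Theorem~\ref{thm:two} is the construction of~\cite{MMMR18} with an added fixed-point step. The three-point map in Theorem~\ref{thm:lower} also comes from~\cite{MMMR18}, where it is analyzed for $D\to1$; we give a different argument, which works for all $D$. Kovalev~\cite[Example 5.1]{Kov12} used the length of a detour in a similar way to prove a lower bound for planar extensions.

\paragraph{Related Techniques.}
The proof of Theorem~\ref{thm:main} borrows several ideas. The height function in Lemma~\ref{lem:height} is in the spirit of the convex representations of monotone operators~\cite{F88}, which have been used to prove the Kirszbraun theorem~\cite{RS05,BW10}; see also~\cite{ALM21}. The map in Lemma~\ref{lem:retract} is modeled on the nearest point retraction onto the boundary of a hyperbolic convex hull, studied by Thurston, Sullivan, and Epstein and Marden~\cite{EM87}; see also~\cite{BC10}. When the boundary is a hemisphere, that retraction is the inverse stereographic projection, whose Euclidean Lipschitz constant is $2$. We use the exponential map of the sphere instead. A version of Lemma~\ref{lem:spread} that loses constant factors follows from work of Backurs, Mahabadi, Makarychev, and Makarychev~\cite{BMMM21}; see \cite[Section 2.1]{CMMV26}. To lose only a factor close to $1$, we combine random Fourier features~\cite{RR07} with a slow rotation in the logarithm of the scale, as in the spiral of~\cite{MMMR18}.

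\paragraph{Roadmap.}
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, the lower bound (Theorem~\ref{thm:lower}) in Section~\ref{sec:lower}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

\subsection{Preliminaries}
All norms of vectors are Euclidean, and direct sums are orthogonal. Multiplying a map by a positive number does not change its distortion. So in the proofs of the upper bounds we assume that $X\neq\emptyset$ and
\begin{equation}\label{eq:norm}
\|a-b\|\le\|f(a)-f(b)\|\le D\|a-b\|\qquad\text{for all }a,b\in X.
\end{equation}
We will use three classical results.

\begin{theorem}[Kirszbraun~\cite{K34}]
Every $L$-Lipschitz map from a subset of $\R^n$ to $\R^m$ is the restriction of an $L$-Lipschitz map from $\R^n$ to $\R^m$.
\end{theorem}

\begin{theorem}[Hadamard~\cite{H06}]\label{thm:hadamard}
Let $Y:\R^m\to\R^m$ be a smooth map whose Jacobian matrices are invertible and have uniformly bounded inverses. Then $Y$ is a diffeomorphism of $\R^m$ onto itself.
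\end{theorem}

\begin{theorem}[see {\cite[Theorem II.13]{DS01}}]\label{thm:gauss}
An $N\times n$ matrix with independent standard Gaussian entries has operator norm greater than $\sqrt N+\sqrt n+t$ with probability at most $e^{-t^2/2}$, for every $t>0$.
\end{theorem}

\section{Outer extension with the asymptotically optimal distortion}\label{sec:main}
In this section, we prove Theorem~\ref{thm:main}.

\medskip
\noindent\textit{Informal overview of the proof idea.}
We want a map $F$ that satisfies the following conditions:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $F$ is an outer extension of $f$;
\item $F$ expands distances by a factor of at most about $\frac\pi2D$;
\item $F$ contracts distances by a factor of at most about $1$.
\end{enumerate}
To see where $\pi/2$ comes from, suppose that $f$ sends two points $a$ and $b$ at distance $2$ to the endpoints of a diameter of a ball of radius $D$. Suppose also that it sends a third point, at distance about $D$ from $a$ and $b$, to the center of this ball. The Kirszbraun extension $\tilde f$ maps the segment $[a,b]$ to the diameter. By condition (3), $F$ has to go around the ball, and the best it can do is to follow a semicircle.

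In general there are many obstacles, and we have to go around all of them at once. We first describe them by a \emph{height function} $H(x,u)$. It tells us how far from $\R^m$ to place $F(x)$ if the projection of $F(x)$ to $\R^m$ is $u$. For fixed $x$, the graph of $H(x,\cdot)$ is an envelope of hemispheres. Next, we map $\R^m$ to this graph in the same way as we map the diameter to the semicircle, and we show that this map is $\pi/2$-Lipschitz. Applying it to $\tilde f(x)$, we get a point $u(x)$ and a height $h(x)$. Finally, we replace the number $h(x)$ by a vector of length $h(x)$, whose direction changes quickly with $x$ but slowly with the height. The last two steps depend on $x$ with Lipschitz constants that do not involve $D$, so this dependence contributes only an additive term.

\medskip
The three steps are carried out by the following lemmas.

\begin{lemma}[Height function]\label{lem:height}
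Let $f$ satisfy \eqref{eq:norm} and let $c\ge1$. There is a function $H:\R^n\times\R^m\to[0,\infty)$ such that
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=0pt]
\item $H(a,f(a))=0$ for every $a\in X$;
\item $H$ is $c$-Lipschitz;
\item $H(x,u)^2+\|u\|^2$ is a convex function of $(x,u)$, and $H(x,u)^2-c^2(\|x\|^2+\|u\|^2)$ is a concave function of $(x,u)$;
\item for all $(x,u)$ and $(x',u')$,
\[
\|u-u'\|^2+H(x,u)^2+H(x',u')^2\ge\Bigl(\frac{c^2}{c^2+2}\Bigr)^2\|x-x'\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Retraction]\label{lem:retract}
Let $c\geq 1$ and let $H:\R^n\times\R^m\to[0,\infty)$ satisfy \textup{(H2)} and \textup{(H3)}. There is a map $U:\R^n\times\R^m\to\R^m$ such that
\begin{equation}\label{eq:move}
\|U(x,y)-y\|\le\frac\pi2H(x,y),
\end{equation}
and the map $G(x,y)=U(x,y)\oplus H(x,U(x,y))\in\R^{m+1}$ satisfies
\begin{equation}\label{eq:G}
\|G(x,y)-G(x',y')\|\le\frac\pi2\|y-y'\|+6c^2\|x-x'\|.
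\end{equation}
\end{lemma}

\begin{lemma}[Spreading]\label{lem:spread}
For every $\delta\in(0,1)$, there are $d=O(n/\delta^{5/2})$, $M=e^{O(1/\sqrt\delta)}$, and a map $W:\R^n\times[0,\infty)\to\R^d$ such that
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=0pt]
\item $\|W(x,h)\|=h$;
\item $\|W(x,h)-W(x',h')\|\le(1+\delta)|h-h'|+M\|x-x'\|$;
\item if $h^2+h'^2\ge\delta\|x-x'\|^2$, then
\[
\|W(x,h)-W(x',h')\|^2\ge(1-\delta)\min\bigl(h^2+h'^2,\ \|x-x'\|^2\bigr).
\]
\end{enumerate}
\end{lemma}

We first derive the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\eps/10$ and $c^2=2/\delta$, so that $c^2/(c^2+2)\ge1-\delta$. Take $H$, $G$, and $W$ from the three lemmas, and let $\tilde f:\R^n\to\R^m$ be a $D$-Lipschitz extension of $f$. Define $u(x)\in\R^m$, $h(x)\geq 0$, and $F(x)\in\R^{m+d}$ by
\[
u(x)\oplus h(x)=G(x,\tilde f(x)),\qquad F(x)=u(x)\oplus W(x,h(x)).
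\]
Note that $h(x)=H(x,u(x))$. For points $x,x'\in\R^n$, we write $u,u',h,h'$ for $u(x),u(x'),h(x),h(x')$.

\medskip
\noindent\textbf{Condition (1).} Let $a\in X$. By (H1) and \eqref{eq:move}, $u(a)=f(a)$. Hence $h(a)=0$, and $F(a)=f(a)\oplus0$ by (W1).

\medskip
\noindent\textbf{Condition (2).} By (W2), the triangle inequality, and \eqref{eq:G},
\begin{align*}
\|F(x)-F(x')\|&\le(1+\delta)\sqrt{\|u-u'\|^2+(h-h')^2}+M\|x-x'\|\\
&\le\Bigl((1+\delta)\Bigl(\frac\pi2D+\frac{12}{\delta}\Bigr)+M\Bigr)\|x-x'\|.
\end{align*}

\noindent\textbf{Condition (3).} By (H4), $\|u-u'\|^2+h^2+h'^2\ge(1-\delta)^2\|x-x'\|^2$. If $h^2+h'^2<\delta\|x-x'\|^2$, it follows that
\[
\|F(x)-F(x')\|^2\ge\|u-u'\|^2\ge(1-3\delta)\|x-x'\|^2.
\]
Otherwise (W3) applies, and
\[
\|F(x)-F(x')\|^2\ge(1-\delta)\min\bigl(\|u-u'\|^2+h^2+h'^2,\ \|x-x'\|^2\bigr)\ge(1-\delta)^3\|x-x'\|^2.
\]
In both cases, $\|F(x)-F(x')\|\ge\sqrt{1-3\delta}\,\|x-x'\|$.

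\medskip
Since $\delta\le1/10$, we have $(1+\delta)/\sqrt{1-3\delta}\le1+4\delta$. Therefore, the distortion of $F$ is at most
$(1+4\delta)(\frac\pi2D+\frac{12}\delta+M)\le(\frac\pi2+\eps)D+e^{O(1/\sqrt\eps)}$.
\end{proof}

\subsection{The height function}
\begin{proof}[Proof of Lemma~\ref{lem:height}]
Let $\mu$ be a finitely supported probability measure on $X$, and let $a$ be a random point with distribution $\mu$. Denote
\[
x_\mu=\E\, a,\qquad y_\mu=\E f(a),\qquad v_\mu=\E\|f(a)-y_\mu\|^2-\E\|a-x_\mu\|^2.
\]
If $a$ and $b$ are independent and have distributions $\mu$ and $\nu$, then by \eqref{eq:norm},
\begin{equation}\label{eq:pair}
0\le\E\bigl[\|f(a)-f(b)\|^2-\|a-b\|^2\bigr]=\|y_\mu-y_\nu\|^2-\|x_\mu-x_\nu\|^2+v_\mu+v_\nu.
\end{equation}
Taking $\nu=\mu$, we see that $v_\mu\ge0$. Let $\lambda=c^2/(c^2+1)$ and define
\[
H(x,u)=\inf_\mu\sqrt{E_\mu(x,u)},\qquad\text{where}\quad E_\mu(x,u)=\lambda v_\mu+c^2\|x-x_\mu\|^2+c^2\|u-y_\mu\|^2.
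\]
Property (H1) follows by taking the point mass at $a$. Property (H2) holds because every function $\sqrt{E_\mu}$ is $c$-Lipschitz.

Each function $E_\mu(x,u)-c^2(\|x\|^2+\|u\|^2)$ is affine, so the infimum of these functions is concave. Expanding the squares, we also get
\[
E_\mu(x,u)+\|u\|^2=\lambda\,\E\bigl[\|f(a)\|^2-\|a\|^2\bigr]+\lambda\|x_\mu\|^2+c^2\|x-x_\mu\|^2+(c^2+1)\|u-\lambda y_\mu\|^2.
\]
The first term on the right, as well as $x_\mu$ and $y_\mu$, depends linearly on $\mu$. So this expression is jointly convex in $(\mu,x,u)$, and its infimum over the convex set of measures $\mu$ is convex in $(x,u)$. This proves (H3).

Finally, let $\alpha=c^2/(c^2+2)\le\lambda$. By the Cauchy--Schwarz inequality,
$\|p\|^2+c^2\|q\|^2+c^2\|r\|^2\ge\alpha\|p+q+r\|^2$ for all vectors $p,q,r$. We apply this inequality in $\R^m$, then use \eqref{eq:pair}, and then apply it again in $\R^n$:
\begin{align*}
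\|u-u'\|^2+E_\mu(x,u)+E_\nu(x',u')
&\ge\alpha\bigl(\|y_\mu-y_\nu\|^2+v_\mu+v_\nu\bigr)+c^2\|x-x_\mu\|^2+c^2\|x'-x_\nu\|^2\\
&\ge\alpha\bigl(\|x_\mu-x_\nu\|^2+c^2\|x-x_\mu\|^2+c^2\|x'-x_\nu\|^2\bigr)\\
&\ge\alpha^2\|x-x'\|^2.
\end{align*}
Taking the infimum over $\mu$ and $\nu$ gives (H4).
\end{proof}

\subsection{The retraction}
We will define the inverse of the map $U(x,\cdot)$. Fix $x$ and suppose that $H$ is smooth and positive. Let $p=\nabla_uH$ and $\theta=\arctan\|p\|$. Consider the sphere that has its center in $\R^m$ and is tangent to the graph of $H(x,\cdot)$ at $u\oplus H$. Its center is $z=u+Hp$, and the point of tangency is at angle $\theta$ from its top. We flatten the upper hemisphere onto its base so that the distance from the center is proportional to this angle. Then the point of tangency goes to
\[
z+\frac{2\theta}{\pi\sin\theta}(u-z)=u+\Bigl(1-\frac{2\theta}{\pi\sin\theta}\Bigr)Hp.
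\]
If the graph is a hemisphere, this map contracts distances by a factor of at most $\pi/2$. By (H3), the graph can only bend upward relative to its tangent spheres, and we will show that such bending never makes the contraction worse.

For $\theta\in[0,\pi/2)$, let
\[
\rho(\theta)=\frac{\theta}{\sin\theta},\qquad\psi(\theta)=1-\frac2\pi\rho(\theta),\qquad\varphi(\theta)=\psi(\theta)\tan\theta,\qquad k(\theta)=\frac{\varphi'(\theta)\cos\theta}{\psi(\theta)},
\]
with $\rho(0)=1$. Differentiating $\varphi=\tan\theta-\frac{2\theta}{\pi\cos\theta}$, we get two expressions for $\varphi'$:
\begin{equation}\label{eq:phi}
\varphi'=1+\varphi\tan\theta-\frac{2}{\pi\cos\theta}=\frac{2}{\pi\cos^2\theta}\Bigl(\frac\pi2-\cos\theta-\theta\sin\theta\Bigr).
\end{equation}

\begin{claim}\label{clm:trig}
On $[0,\pi/2)$, we have $0<\psi<1$, $\ 0<\varphi'\le1/2$, $\ 0\le\varphi<1$, and $1/\rho\le k\le\rho$.
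\end{claim}
\begin{proof}
The function $\rho$ increases from $1$ to $\pi/2$, so $0<\psi<1$. Since $\frac\pi2-\cos\theta-\theta\sin\theta=\int_\theta^{\pi/2}t\cos t\,dt$, formula \eqref{eq:phi} gives
\[
\pi\varphi'(\theta)=\frac{\int_\theta^{\pi/2}\rho(t)\sin t\cos t\,dt}{\int_\theta^{\pi/2}\sin t\cos t\,dt}.
\]
This is a weighted average of the increasing function $\rho$ over $[\theta,\pi/2]$. Hence $\varphi'$ is increasing and $1/\pi\le\varphi'\le1/2$. As $\varphi(0)=0$, we get $0\le\varphi\le\theta\varphi'<1$. Now $k(0)=1$, and for $\theta>0$ we have $k=\varphi'\sin\theta/\varphi\ge\sin\theta/\theta=1/\rho$.

For the upper bound on $k$, we use \eqref{eq:phi} and $\theta\sin\theta=\rho(1-\cos^2\theta)$ to write
\begin{align*}
(\rho-k)\Bigl(\frac\pi2-\rho\Bigr)\cos\theta
&=\rho\Bigl(\frac\pi2-\rho\Bigr)\cos\theta-\Bigl(\frac\pi2-\cos\theta-\theta\sin\theta\Bigr)\\
&=(1-\rho\cos\theta)\Bigl(\rho+\cos\theta-\frac\pi2\Bigr).
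\end{align*}
The first factor in the last line is nonnegative because $\theta\le\tan\theta$. The second factor vanishes at $\theta=\pi/2$ and has derivative $\cos\theta\,(\sin\theta\cos\theta-\theta)/\sin^2\theta\le0$, so it is nonnegative too. Thus $k\le\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retract}]
We assume first that $H$ is smooth and positive. Define $V:\R^m\to\R^m$ by $V(p)=\psi(\arctan\|p\|)\,p$. This map is smooth, since $\rho(\arctan r)=\sqrt{1+r^2}\,\arctan (r)/r$ is a smooth function of $r^2$. Write $p=(\tan\theta)\,e$, where $e$ is a unit vector (arbitrary if $p=0$). Then $V(p)=\varphi(\theta)e$. The Jacobian matrix $J$ of $V$ at $p$ multiplies $e$ by $\varphi'(\theta)\cos^2\theta$ and multiplies vectors orthogonal to $e$ by $\psi(\theta)$. By Claim~\ref{clm:trig}, $\|V(p)\|\le1$ and $\|J\|\le1$. Let
\[
Y(x,u)=u+H(x,u)\,V(p),\qquad\text{where }p=\nabla_uH(x,u).
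\]

\medskip
\noindent\textbf{The derivative in $u$.} Let $\partial_\xi Y$ be the derivative of $Y$ with respect to $u$ in a direction $\xi\in\R^m$. We claim that
\begin{equation}\label{eq:key}
\sqrt{\|\xi\|^2+\langle p,\xi\rangle^2}\le\frac\pi2\|\partial_\xi Y\|.
\end{equation}
By (H3), the matrix $S=\frac12\nabla_u^2\bigl(H^2+\|u\|^2\bigr)=I+pp^T+H\nabla_u^2H$ is positive semidefinite. We have
\[
\partial_\xi Y=\xi+\langle p,\xi\rangle V(p)+J\bigl(S\xi-\xi-\langle p,\xi\rangle p\bigr).
\]
We split the vectors into components along $e$ and orthogonal to $e$:
\[
\xi=(t\cos\theta)\,e+\xi_\perp,\qquad S\xi=s\,e+s_\perp,\qquad\frac\pi2\partial_\xi Y=w\,e+w_\perp.
\]
Note that $\|\xi\|^2+\langle p,\xi\rangle^2=t^2+\|\xi_\perp\|^2$. By \eqref{eq:phi}, the component of $\partial_\xi Y$ along $e$ is
\[
(1+\varphi\tan\theta-\varphi')\,t\cos\theta+\varphi'\cos^2\theta\cdot s=\frac2\pi t+\varphi'\cos^2\theta\cdot s.
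\]
The orthogonal component is $(1-\psi)\xi_\perp+\psi s_\perp$. Therefore,
\[
w-t=\frac\pi2\varphi'\cos^2\theta\cdot s,\qquad w_\perp-\rho\,\xi_\perp=\frac\pi2\psi\,s_\perp.
\]
We multiply the inequality $0\le\langle S\xi,\xi\rangle=st\cos\theta+\langle s_\perp,\xi_\perp\rangle$ by the positive number $\frac\pi2\varphi'\cos\theta$ and obtain
\[
0\le t(w-t)+k\langle\xi_\perp,w_\perp-\rho\,\xi_\perp\rangle.
\]
Hence,
\[
t^2+k\rho\|\xi_\perp\|^2\le tw+k\langle\xi_\perp,w_\perp\rangle\le\frac12\bigl(t^2+w^2+k^2\|\xi_\perp\|^2+\|w_\perp\|^2\bigr),
\]
that is, $t^2+(2k\rho-k^2)\|\xi_\perp\|^2\le w^2+\|w_\perp\|^2$. By Claim~\ref{clm:trig}, $2k\rho-k^2\ge k\rho\ge1$. This proves \eqref{eq:key}.

\medskip
\noindent\textbf{The derivative in $x$.} Let $\partial_\zeta$ denote the derivative with respect to $x$ in a direction $\zeta\in\R^n$. Then
\[
\partial_\zeta Y=(\partial_\zeta H)V(p)+J\bigl(\partial_\zeta(Hp)-(\partial_\zeta H)p\bigr).
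\]
By (H2), $|\partial_\zeta H|\le c\|\zeta\|$ and $\|p\|\le c$. By (H3), all eigenvalues of the Hessian of $H^2$ lie in $[-2,2c^2]$. Since $Hp=\frac12\nabla_uH^2$, this gives $\|\partial_\zeta(Hp)\|\le c^2\|\zeta\|$. Thus,
\begin{equation}\label{eq:dx}
\|\partial_\zeta Y\|\le(c+2c^2)\|\zeta\|\le3c^2\|\zeta\|.
\end{equation}

\medskip
\noindent\textbf{The inverse map.} By \eqref{eq:key} and Theorem~\ref{thm:hadamard}, $Y(x,\cdot)$ is a diffeomorphism of $\R^m$ for every $x$. Let $U(x,\cdot)$ be its inverse. By the implicit function theorem, $U$ is smooth in $(x,y)$. Let $\xi$ be the derivative of $U$ in a direction $(\zeta,\eta)\in\R^n\times\R^m$. Differentiating the identity $Y(x,U(x,y))=y$, we get $\partial_\xi Y=\eta-\partial_\zeta Y$. The derivative of $G$ in the same direction is $\xi\oplus(\langle p,\xi\rangle+\partial_\zeta H)$. By \eqref{eq:key} and \eqref{eq:dx}, its norm is at most
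\[
\frac\pi2\bigl(\|\eta\|+3c^2\|\zeta\|\bigr)+c\|\zeta\|\le\frac\pi2\|\eta\|+6c^2\|\zeta\|.
\]
Integrating along a segment gives \eqref{eq:G}. In particular, $U(x,\cdot)$ is $\pi/2$-Lipschitz, and so
\[
\|U(x,y)-y\|=\|U(x,y)-U(x,Y(x,y))\|\le\frac\pi2\|y-Y(x,y)\|\le\frac\pi2H(x,y).
\]
This proves the lemma when $H$ is smooth and positive.

\medskip
\noindent\textbf{The general case.} For $\tau\in(0,1)$, let $\omega_\tau$ be a smooth probability density on $\R^n\times\R^m$ supported in the ball of radius $\tau$ around the origin, and let $H_\tau=\sqrt{H^2*\omega_\tau+\tau^2}$. This function is smooth and positive. By the triangle inequality in $L_2(\omega_\tau)\oplus\R$, it is $c$-Lipschitz and $|H_\tau-H|\le(c+1)\tau$. It also satisfies (H3), because convolution with $\omega_\tau$ preserves convexity and changes a quadratic function by an affine one. Let $U_\tau$ be the map constructed above for $H_\tau$. By \eqref{eq:G} and \eqref{eq:move}, the maps $U_\tau$ are uniformly Lipschitz and pointwise bounded. By the Arzel\`a--Ascoli theorem, they converge locally uniformly to a map $U$ along some sequence $\tau\to0$. Since $H_\tau\to H$ uniformly, both \eqref{eq:move} and \eqref{eq:G} pass to the limit.
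\end{proof}

\subsection{Spreading the heights}
We first construct a map to the unit sphere that works at one scale.

\begin{claim}\label{clm:fourier}
Let $\delta\in(0,1)$, $R\ge2$, and $s=\sqrt{2\ln(3/\delta)}$. For some $N=O(n\delta^{-2}\log(R/\delta))$, there is a $3s$-Lipschitz map $\Phi$ from $\R^n$ to the unit sphere of $\R^{2N}$ such that
\[
1-\langle\Phi(x),\Phi(x')\rangle\ge(1-\delta)\min\bigl(1,\|x-x'\|^2/4\bigr)\qquad\text{whenever }\|x-x'\|\le R.
\]
\end{claim}
\begin{proof}
Let $N\ge n$, and let $g_1,\dots,g_N\in\R^n$ be independent centered Gaussian vectors with covariance $s^2I$. Define
\[
\Phi(x)=\frac1{\sqrt N}\bigoplus_{i=1}^N\bigl(\cos\langle g_i,x\rangle,\ \sin\langle g_i,x\rangle\bigr),\qquad\kappa(z)=\frac1N\sum_{i=1}^N\cos\langle g_i,z\rangle.
\]
Then $\|\Phi(x)\|=1$ and $\langle\Phi(x),\Phi(x')\rangle=\kappa(x-x')$. By Theorem~\ref{thm:gauss} with $t=\sqrt N$, the matrix with rows $g_i$ has norm at most $3s\sqrt N$ with probability at least $1-e^{-N/2}$. In this case $\Phi$, and therefore also $\kappa$, is $3s$-Lipschitz.

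Let $A=\{z:1\le\|z\|\le R\}$. For $z\in A$, we have $\E\,\kappa(z)=e^{-s^2\|z\|^2/2}\le\delta/3$. By Hoeffding's inequality, $\kappa(z)>2\delta/3$ with probability at most $e^{-N\delta^2/18}$. The set $A$ contains a $\frac{\delta}{9s}$-net of size at most $(1+18sR/\delta)^n$. By the union bound, for a suitable $N=O(n\delta^{-2}\log(R/\delta))$ we can fix the vectors $g_i$ so that $\Phi$ and $\kappa$ are $3s$-Lipschitz and $\kappa\le2\delta/3$ on the net. Then $\kappa\le\delta$ on $A$.

It remains to consider $0<\|z\|<1$. Let $\ell=\lceil1/\|z\|\rceil\le2/\|z\|$, so that $\ell z\in A$. Since $1-\cos\ell t\le\ell^2(1-\cos t)$ for all $t$, we get $1-\kappa(z)\ge(1-\kappa(\ell z))/\ell^2\ge(1-\delta)\|z\|^2/4$.
\end{proof}

At height $h$, we will use $\Phi$ at two scales below $h$. We move the weight from one scale to the next slowly as $h$ grows.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
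Let $\Lambda=2/\sqrt\delta$ and $Q=e^\Lambda$; note that $Q\ge\Lambda^2/2=2/\delta$. Take $\Phi$ from Claim~\ref{clm:fourier} with $R=2Q^2\sqrt{2/\delta}$. Then $\log(R/\delta)=O(1/\sqrt\delta)$, so $d=6N=O(n/\delta^{5/2})$. Split $\R^d$ into three orthogonal copies of $\R^{2N}$. For $j\in\mathbb Z$, let $\sigma_j=Q^{j-1}/2$, and let $\Phi_j(x)$ be the vector $\Phi(x/\sigma_j)$ placed in the copy with number $j\bmod 3$. For $h>0$, let
\[
\chi_j(h)=\begin{cases}\cos\bigl(\frac\pi2(\log_Qh-j)\bigr),&\text{if }|\log_Qh-j|<1,\\0,&\text{otherwise.}\end{cases}
\]
We say that $j$ is \emph{active} at $h$ if $\chi_j(h)>0$. In this case,
\begin{equation}\label{eq:active}
2\sigma_j<h<2Q^2\sigma_j.
\end{equation}
Define $W(x,0)=0$ and $W(x,h)=h\sum_j\chi_j(h)\Phi_j(x)$ for $h>0$.

\medskip
\noindent\textbf{Properties (W1) and (W2).} For $Q^j\le h\le Q^{j+1}$, we have
\[
W(x,h)=h\bigl(\cos\vartheta\cdot\Phi_j(x)+\sin\vartheta\cdot\Phi_{j+1}(x)\bigr),\qquad\text{where }\vartheta=\frac\pi2\Bigl(\frac{\ln h}{\Lambda}-j\Bigr).
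\]
The vectors $\Phi_j(x)$ and $\Phi_{j+1}(x)$ are orthonormal. This gives (W1). It also shows that the continuous curve $h\mapsto W(x,h)$ has speed $\sqrt{1+\pi^2/(4\Lambda^2)}\le1+\delta$. For fixed $h$, by \eqref{eq:active}, the map $x\mapsto W(x,h)$ is Lipschitz with constant $M=6sQ^2=e^{O(1/\sqrt\delta)}$. This proves (W2).

\medskip
\noindent\textbf{Property (W3).} Assume without loss of generality that $h'\le h$. If $h'\le h/Q$, then by (W1),
\[
\|W(x,h)-W(x',h')\|^2\ge(h-h')^2\ge h^2+h'^2-2h^2/Q\ge(1-\delta)(h^2+h'^2).
\]
Now let $h/Q<h'\le h$. An index active at $h$ and an index active at $h'$ differ by less than $3$, so they use the same copy of $\R^{2N}$ only if they are equal. Hence,
\[
\langle W(x,h),W(x',h')\rangle=hh'\sum_j\chi_j(h)\chi_j(h')\langle\Phi_j(x),\Phi_j(x')\rangle.
\]
Let $j$ be active at $h$. By \eqref{eq:active} and the assumption $\delta\|x-x'\|^2\le h^2+h'^2\le2h^2$,
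\[
\frac{2\|x-x'\|}{h}\le\frac{\|x-x'\|}{\sigma_j}\le R.
\]
Claim~\ref{clm:fourier} gives $\langle\Phi_j(x),\Phi_j(x')\rangle\le1-\gamma$, where $\gamma=(1-\delta)\min(1,\|x-x'\|^2/h^2)\in[0,1]$. Also, $\sum_j\chi_j(h)\chi_j(h')\le1$ by the Cauchy--Schwarz inequality. Therefore,
\begin{align*}
\|W(x,h)-W(x',h')\|^2&\ge h^2+h'^2-2(1-\gamma)hh'\ge\gamma(h^2+h'^2)\\
&\ge(1-\delta)\min\bigl(h^2+h'^2,\|x-x'\|^2\bigr).\qedhere
\end{align*}
\end{proof}

\section{Lower bound}\label{sec:lower}
In this section, we show that the factor $\pi/2$ in Theorem~\ref{thm:main} is optimal. We consider a map that reflects one of three points about another, and we bound the angle through which an extension can turn around the center of the reflection.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=\frac{D-1}{D+1}$ and $L=\ln(1/s)$. Let $X=\{0,s,1\}$, and let $f$ map $0$, $s$, $1$ to $0$, $-s$, $1$, respectively. The three distances are multiplied by $1$, $1$, and $\frac{1+s}{1-s}=D$, so $f$ has distortion $D$.

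Consider an outer extension of $f$ with finite distortion $K$; clearly, $K\ge D>1$. Multiplying it by a positive number, we get a map $\gamma:\R\to\R^{m'}$ such that
$|t-t'|\le\|\gamma(t)-\gamma(t')\|\le K|t-t'|$, $\ \gamma(0)=0$, and $\gamma(s)=-s\,\gamma(1)$.
For $t\in[s,1]$, write $\gamma(t)=r(t)\nu(t)$, where $r(t)=\|\gamma(t)\|\ge t$. The functions $r$ and $\nu$ are Lipschitz on $[s,1]$, and $r(1)/r(s)=1/s$. The curve $\nu$ joins two antipodal points of the unit sphere, so its length is at least $\pi$.

Let $\omega=\sqrt{K^2-1}>0$. Almost everywhere, $\dot r^2+r^2\|\dot\nu\|^2=\|\dot\gamma\|^2\le K^2$. By the Cauchy--Schwarz inequality, $\dot r+\omega r\|\dot\nu\|\le\sqrt{1+\omega^2}\cdot K=K^2$. Dividing by $r$, we get
\[
\frac{\dot r}{r}+\omega\|\dot\nu\|\le\frac{K^2}{r}\le\frac{1+\omega^2}{t}.
\]
Integrating over $[s,1]$ gives $L+\omega\pi\le(1+\omega^2)L$. Thus $\omega\ge\pi/L$ and $K\ge\sqrt{1+\pi^2/L^2}$, as required.

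Finally, $L/2\le\sinh(L/2)=1/\sqrt{D^2-1}$. Hence,
\[
\sqrt{1+\frac{\pi^2}{L^2}}\ge\sqrt{\frac{\pi^2}{4}D^2-\Bigl(\frac{\pi^2}{4}-1\Bigr)}\ge\frac\pi2D-\frac{\pi^2/4-1}{\pi D/2}\ge\frac\pi2D-\frac1D.\qedhere
\]
\end{proof}

\section{Outer extension into \texorpdfstring{$\R^{n+m}$}{R(n+m)}}\label{sec:two}
In this section, we prove Theorem~\ref{thm:two}. Let $\tilde f:\R^n\to\R^m$ be a $D$-Lipschitz extension of $f$, and let $\tilde g:\R^m\to\R^n$ be a $1$-Lipschitz extension of $f^{-1}$. The extension in~\cite{MMMR18} consists of $\tilde f(x)$ and a multiple of $x-\tilde g(\tilde f(x))$. It is most expanding on pairs of points where $\tilde g\circ\tilde f$ reverses the direction. We damp this effect by evaluating $\tilde f$ at a point that is shifted from $x$ toward the output of $\tilde g$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\beta=1/(2D^2)$. For $x\in\R^n$, the map $z\mapsto(1-\beta)x+\beta\tilde g(\tilde f(z))$ has Lipschitz constant at most $\beta D\le1/2$. Let $z(x)$ be its unique fixed point, and define
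\[
u(x)=\tilde f(z(x)),\qquad F(x)=u(x)\oplus\sqrt{1-\beta}\,\bigl(x-\tilde g(u(x))\bigr)\in\R^{n+m}.
\]
For $a\in X$, we have $z(a)=a$. Thus $F(a)=f(a)\oplus0$, and $F$ is an outer extension of $f$.

Consider points $x,x'\in\R^n$. Denote $p=x-x'$, $q=\tilde g(u(x))-\tilde g(u(x'))$, and $\Delta=\|u(x)-u(x')\|$. Then
\[
\|F(x)-F(x')\|^2=\Delta^2+(1-\beta)\|p-q\|^2\qquad\text{and}\qquad\|q\|\le\Delta\le D\|(1-\beta)p+\beta q\|.
\]
Using that $\beta D^2=1/2$, we get
\begin{align*}
\Delta^2&\le D^2\bigl((1-\beta)\|p\|^2+\beta\|q\|^2-\beta(1-\beta)\|p-q\|^2\bigr)\\
&\le D^2(1-\beta)\|p\|^2+\frac{\Delta^2}{2}-\frac{1-\beta}{2}\|p-q\|^2.
\end{align*}
That is, $\|F(x)-F(x')\|^2\le2D^2(1-\beta)\|p\|^2$. In the other direction, by the Cauchy--Schwarz inequality,
\[
\|p\|^2\le\Bigl(1+\frac1{1-\beta}\Bigr)\bigl(\|q\|^2+(1-\beta)\|p-q\|^2\bigr)\le\frac{2-\beta}{1-\beta}\,\|F(x)-F(x')\|^2.
\]
So the square of the distortion of $F$ is at most $2D^2(2-\beta)=4D^2-1$.
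\end{proof}

\end{document}
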